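\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calS{\mathcal{S}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Affine spaces of matrices with rank in a given range, over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field and $n \geq p \geq r \geq s$ be non-negative integers.
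Consider the affine spaces of $n$ by $p$ matrices over $\K$ in which all the ranks lie between $s$ and $r$.
By results of Rubei and of de Seguins Pazzis, their greatest dimension is $rn-\binom{s+1}{2}$ if $\#\K>r+1$, provided that $s=r$ or that the characteristic is not $2$. Both authors raised the problem of small fields.

We solve this problem. The formula holds over every field, except when $s=r$ and $n=p=r+1 \geq \#\K$, and in that case the greatest dimension exceeds it by exactly one.
\end{abstract}

\section{Introduction}

We fix a field $\K$, on which nothing is assumed, and we write $\Mat_{n,p}(\K)$ for the space of $n$ by $p$ matrices over $\K$, with $\Mat_n(\K):=\Mat_{n,n}(\K)$. Row matrices are identified with linear forms, and for a linear subspace $X$ of $\K^p$ we write $X^\bot$ for the space of the rows that vanish on $X$. Affine subspaces are non-empty. The translation vector space of an affine space $\calS$ of matrices is always denoted by $S$, and we set $\calS x:=\{Ax \mid A \in \calS\}$; the notations $Sx$, $\psi\calS$ and $\psi S$, for a row $\psi$, are similar. We say that $\calS$ has \emph{constant rank} $r$ when all its elements have rank $r$.

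Two classical bounds are known over every field.

\begin{theo}\label{classical}
Let $n \geq p$, let $r$ and $s$ belong to $\lcro 0,p\rcro$, and let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$.
\begin{enumerate}[(a)]
\item If all the matrices of $\calS$ have rank at most $r$, then $\dim \calS \leq rn$.
\item If all the matrices of $\calS$ have rank at least $s$, then $\dim \calS \leq pn-\binom{s+1}{2}$.
\end{enumerate}
\end{theo}

For linear subspaces, point (a) is due to Flanders \cite{Flanders} when $\#\K>r$ and to Meshulam \cite{Meshulam} in general; the affine version is in \cite{dSPaffpres}. Point (b) is due to de Seguins Pazzis \cite{dSPgivenrank}, and the case $n=p=s$ was found independently by Quinlan \cite{Quinlan}.

What happens if both conditions are imposed at once? Let $d_\K(n,p;s,r)$ be the greatest dimension of an affine subspace of $\Mat_{n,p}(\K)$ in which all the ranks belong to $\lcro s,r\rcro$. Rubei \cite{Rubei1} computed this number for real matrices and $s=r$. Her result was then extended as follows.

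\begin{theo}[de Seguins Pazzis \cite{dSPconstant}, Rubei \cite{Rubei2}]\label{largefields}
Let $n \geq p \geq r \geq s \geq 0$. Assume that $\#\K>r+1$, and that $s=r$ or $\K$ has characteristic other than $2$. Then
$d_\K(n,p;s,r)=rn-\binom{s+1}{2}$.
\end{theo}

Both proofs extract coefficients from the minors of size $r+1$ along a line of matrices, and this is impossible if $\#\K \leq r+1$. The case of small fields is stated as an open problem at the end of the introduction of \cite{dSPconstant}, where it is suggested that the formula for constant rank might remain true. The question is also raised in the final remark of \cite{Rubei2}. There, Rubei shows that the formula fails for $n=p=3$ and $s=r=2$ over $\F_3$, and she obtains weaker upper bounds, the leading term of which is $np$ rather than $rn$. A failure for $n=p=2$ and $s=r=1$ over $\F_2$ can be read off from \cite{dSPaffpres}.

Our main result determines $d_\K(n,p;s,r)$ in all cases. It shows that these two counterexamples belong to a single family, and that there is no other exception.

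\begin{theo}\label{maintheorem}
Let $\K$ be an arbitrary field and $n \geq p \geq r \geq s \geq 0$ be integers. Then
$$d_\K(n,p;s,r)=\begin{cases}
rn-\binom{s+1}{2}+1 & \text{if $s=r$ and $n=p=r+1 \geq \#\K$,} \\[1mm]
rn-\binom{s+1}{2} & \text{otherwise.}
\end{cases}$$
\end{theo}

Theorems \ref{classical} and \ref{largefields} are special cases, and neither is used in the proof.

The stated values are attained. As in \cite{Rubei2}, take the matrices whose last $p-r$ columns are zero and whose upper-left $s$ by $s$ block is upper-triangular with all diagonal entries equal to $1$. They form an affine space with dimension $rn-\binom{s+1}{2}$, in which the least rank is $s$ and the greatest is $r$. Next, if $\K=\{a_1,\dots,a_q\}$ has $q \leq n$ elements, take the upper-triangular matrices of $\Mat_n(\K)$ with diagonal
$$(t+a_1,\dots,t+a_q,1,\dots,1) \quad \text{for some $t \in \K$.}$$
Each of them has exactly one zero diagonal entry, and hence has rank $r:=n-1$. This space has dimension $\binom{n}{2}+1=rn-\binom{r+1}{2}+1$.

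\vskip 3mm
For the upper bound, we use the method by which de Seguins Pazzis \cite{dSPlines} finds lines of full rank matrices in large subspaces. One prescribes a non-zero column, deletes that column together with a row, and measures the loss of dimension by the rank theorem. If the loss is too large for an induction, then the translation vector space contains many rank $1$ matrices, and these can be put to use. We formalize this as follows. Let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$. For $x \in \K^p$ and $y \in \K^n \setminus \{0\}$, set
$$S_y:=\{\varphi \in \Mat_{1,p}(\K) : \; y\varphi \in S\} \quad \text{and} \quad S_y^x:=\{\varphi \in S_y : \; \varphi(x)=0\}.$$
A \emph{pivot} of $\calS$ is a pair $(x,y)$ such that $y \in \calS x \setminus \{0\}$, and its \emph{cost} is
$$c(x,y):=\dim Sx+\dim S_y^x.$$

\begin{lemma}\label{pivotlemma}
Let $(x,y)$ be a pivot of $\calS$. Each $A \in \calS$ such that $Ax=y$ induces an operator from $\K^p/\K x$ to $\K^n/\K y$ with rank $\rk A-1$. These operators form an affine space with dimension $\dim \calS-c(x,y)$.
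\end{lemma}

\begin{proof}
The induced operator has range $\im A/\K y$. The condition $Ax=y$ defines an affine subspace of $\calS$ with codimension $\dim Sx$. Two of its elements induce the same operator if and only if their difference equals $y\varphi$ for some $\varphi \in S_y^x$.
\end{proof}

Our task is thus to find pivots with a small cost, which we do in three steps. The first two are valid without any exception.

\begin{theo}\label{rangetheorem}
Let $n \geq p \geq r>s \geq 0$, and let $\calS \neq \{0\}$ be an affine subspace of $\Mat_{n,p}(\K)$ in which all the ranks belong to $\lcro s,r\rcro$. Then $\calS$ has a pivot with cost at most $n-1+r-s$.
\end{theo}

\begin{theo}\label{rectangulartheorem}
Let $n>p \geq r \geq 1$, and let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$ with constant rank $r$. Then $\calS$ or $\calS^T$ has a pivot with cost at most $n-1$.
\end{theo}

For square matrices of constant rank there may be no such pivot. The third step, which is the hardest, describes the spaces for which this happens.

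\begin{theo}\label{squaretheorem}
Let $\calS$ be an affine subspace of $\Mat_n(\K)$ with constant rank $r \geq 1$, and set $m:=n-r$. Assume that every pivot of $\calS$ and every pivot of $\calS^T$ has cost at least $n$. Then $\K$ is finite, $m \geq 1$, and $n=mk$ for $k:=(\#\K)^m$. Moreover, in suitable bases of the source and target spaces, all the matrices $A \in \calS$ are block upper-triangular, with diagonal blocks $D_1(A),\dots,D_k(A)$ in $\Mat_m(\K)$, and:
\begin{enumerate}[(i)]
\item for each $A \in \calS$, one diagonal block is zero and all the others are invertible;
\item for each $i \in \lcro 1,k\rcro$, the set $D_i(\calS)$ is a linear space with dimension $m$.
\end{enumerate}
\end{theo}

These three theorems are proved in Sections \ref{rangesection}, \ref{rectangularsection} and \ref{squaresection}. In Section \ref{conclusionsection} we derive Theorem \ref{maintheorem}, together with the following result on the case of equality.

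\begin{theo}\label{kerneltheorem}
Let $p \geq r \geq 1$ and $n \geq p+2$. If an affine subspace of $\Mat_{n,p}(\K)$ has constant rank $r$ and dimension $rn-\binom{r+1}{2}$, then all its elements have the same kernel.
\end{theo}

\begin{Rem}
Theorem \ref{kerneltheorem} reduces the description of these spaces to the case $p=r$, which is settled in \cite{dSPrankbelow} whenever $\#\K>2$. For $\#\K>r+1$ this reduction was obtained in \cite{dSPconstant}, where $n=p+1$ is allowed. It fails for $n=p+1$ over $\F_2$, as shown by the space of the matrices
$$\begin{bmatrix} a & b \\ 0 & a+1 \\ 0 & 0 \end{bmatrix} \quad \text{with $(a,b) \in \F_2^2$.}$$
\end{Rem}

\begin{Rem}\label{eightremark}
The case $m=2$ does occur in the block structure of Theorem \ref{squaretheorem}, and it only just fails to give another exception. Embed $\F_4=\F_2[\omega]$ in $\Mat_2(\F_2)$, and consider the block upper-triangular matrices of $\Mat_8(\F_2)$ with diagonal blocks
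$$a+b\omega, \quad a+(b+1)\omega, \quad (a+1)+c\omega, \quad (a+1)+(c+1)\omega,$$
where $(a,b,c) \in \F_2^3$. They form an affine space with constant rank $6$ and dimension $27=6 \times 8-\binom{7}{2}$.
\end{Rem}

We do not classify the spaces of greatest dimension when $n \in \{p,p+1\}$ and the field is small. The examples above indicate that the answer differs from the one given in \cite{dSPconstant} for large fields.

\section{Proof of Theorem \ref{rangetheorem}}\label{rangesection}

We need two known facts on perturbations by rank $1$ operators, in finite dimension. The first is essentially the cycle argument from \cite{dSPgivenrank}. The second goes back to Lov\'asz \cite{Lovasz}, and in the affine setting to Ivanyos, Karpinski and Saxena \cite{IKS}. We include proofs, since it matters that they hold over every field.

\begin{lemma}\label{cyclelemma}
Let $B$ be a non-zero operator, $(y_1,\dots,y_\rho)$ be a basis of $\im B$, and $\varphi_1,\dots,\varphi_\rho$ be non-zero linear forms that vanish on $\Ker B$. Then $B+\sum_i t_i\, y_i\varphi_i$ has rank less than $\rho$ for some scalars $t_1,\dots,t_\rho$.
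\end{lemma}

\begin{proof}
Choose $x_j$ such that $Bx_j=y_j$. The operator under consideration has the same rank as the matrix $I_\rho+(t_i\varphi_i(x_j))_{i,j}$. Draw an arc from $i$ to $j$ whenever $\varphi_i(x_j) \neq 0$. Every vertex has an outgoing arc, so there is a directed cycle, possibly a loop. Take a shortest one $C$; there is no other arc between its vertices. If we set $t_i=0$ for $i \notin C$, the determinant of the above matrix becomes $1+\alpha\prod_{i \in C} t_i$ for some $\alpha \neq 0$, and this can be made to vanish.
\end{proof}

\begin{lemma}\label{pathlemma}
Let $B$ be an operator, and $R$ be a linear space of operators that is spanned by its rank $1$ elements. Assume that no element of $B+R$ has rank greater than $\rk B$. Then there is a linear subspace $V$ of $\im B$ such that every element of $B+R$ maps $X:=B^{-1}(V)$ into $V$. Moreover, $\dim V+\codim X=\rk B$.
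\end{lemma}

\begin{proof}
Call a sequence $(y_1\varphi_1,\dots,y_l\varphi_l)$ of rank $1$ elements of $R$ a \emph{path}, with \emph{end} $y_l$, if there are vectors $x_0,\dots,x_{l-1}$ such that
$$Bx_0=0, \qquad Bx_i=y_i \;\; (1 \leq i<l), \qquad \varphi_i(x_{i-1}) \neq 0 \;\; (1 \leq i \leq l).$$
Let $V$ be the span of the ends of all the paths.

Assume that some path has its end outside $\im B$, and take a shortest such path. Then $\varphi_i(x_j)=0$ whenever $j \leq i-2$, as otherwise we could omit the terms with indices $j+1,\dots,i-1$. Hence $B':=B+\sum_i y_i\varphi_i$ satisfies
$$B'x_j \in \varphi_{j+1}(x_j)\,y_{j+1}+\Vect(y_1,\dots,y_j) \quad \text{for $0 \leq j<l$.}$$
It follows that $\im B'$ contains $y_1,\dots,y_l$, and therefore it includes $\im B$. As $y_l \notin \im B$, we get $\rk B'>\rk B$, which is absurd. Thus $V \subset \im B$, and this gives the last statement.

The space $X$ is spanned by $\Ker B$ and by the preimages of the ends of paths. So, if a rank $1$ element $y\varphi$ of $R$ does not vanish on $X$, then it is a path by itself or it extends a path, and $y \in V$. Hence every element of $R$ maps $X$ into $V$, as does $B$.
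\end{proof}

These lemmas will be applied to the following spaces. Let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$, let $A \in \calS$, and let $U$ be a non-zero linear subspace of $\K^n$. Set $Z:=A^{-1}(U)$, and note that
\begin{equation}\label{codimZ}
\codim Z \leq n-\dim U, \quad \text{with equality if and only if $U+\im A=\K^n$.}
\end{equation}
Let $R$ be the span of the matrices $y\varphi$ with $y \in U \setminus \{0\}$ and $\varphi \in S_y$. Every $A' \in A+R$ belongs to $\calS$ and satisfies $(A')^{-1}(U)=Z$, whence
\begin{equation}\label{rankrestriction}
\rk A'=\codim Z+\rk A'_{|Z}.
\end{equation}
We denote by $\calF(A,U)$ the affine space of the restrictions $A'_{|Z} : Z \rightarrow U$. Its translation vector space is spanned by rank $1$ operators. For $y \in U \setminus \{0\}$, we denote by $\Phi_y$ the space of the restrictions to $Z$ of the elements of $S_y$. Observe that
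\begin{equation}\label{outsideV}
\begin{gathered}
\text{if every element of $\calF(A,U)$ maps a subspace $X$ into a subspace $V$,} \\
\text{then all the forms in $\Phi_y$ vanish on $X$, for each $y \in U \setminus V$.}
\end{gathered}
\end{equation}

\vskip 2mm
Now we take $\calS$ as in Theorem \ref{rangetheorem}, and we set $\delta:=r-s \geq 1$. Choose $x_0 \in \K^p$ for which $U:=\Vect(\calS x_0)$ has the greatest possible dimension, denoted by $u \geq 1$. Fix $A \in \calS$, and set $Z:=A^{-1}(U)$ and $\calF:=\calF(A,U)$; note that $x_0 \in Z$. Let $\sigma$ and $\tau$ be the least and the greatest rank in $\calF$, so that $\tau-\sigma \leq \delta$ by \eqref{rankrestriction}. Set
$$g:=n+\delta-u-\codim Z.$$
By \eqref{codimZ} we have $g \geq \delta \geq 1$.

For $x \in Z$, write $\Phi_y^x$ for the space of the forms in $\Phi_y$ that vanish at $x$. The choice of $x_0$ gives $\dim Sx \leq u$ for all $x$. Hence every pivot $(x,y) \in Z \times U$ satisfies
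$$c(x,y) \leq u+\codim Z+\dim \Phi_y^x=n+\delta-g+\dim \Phi_y^x.$$
It therefore suffices to find a pivot $(x,y) \in Z \times U$ with $\dim \Phi_y^x<g$.

\begin{claim}
There are linear subspaces $V \subsetneq U$ and $X \subset Z$ such that every element of $\calF$ maps $X$ into $V$, and
\begin{equation}\label{coverinequality}
\dim V+\dim (Z/X)-\sigma \leq g.
\end{equation}
\end{claim}

\begin{proof}
If $\tau<u$, apply Lemma \ref{pathlemma} to an element of $\calF$ with rank $\tau$. The left-hand side of \eqref{coverinequality} is then $\tau-\sigma \leq \delta \leq g$. If $\tau=u$, take $V=\{0\}$ and $X=\{0\}$. Since $\sigma \geq u-\delta$, the left-hand side is at most $p-\codim Z-u+\delta$, which is at most $g$ because $p \leq n$.
\end{proof}

Choose $B \in \calF$ with rank $\sigma$. There are two cases.

\vskip 3mm
\noindent \textbf{Case 1: $\im B \not\subset V$.} \\
Then $\im B$ has a basis that consists of vectors outside $V$. Since $B$ has the least rank in $\calF$, Lemma \ref{cyclelemma} yields a vector $y$ of this basis such that no non-zero form in $\Phi_y$ vanishes on $\Ker B$. Thus $\Phi_y$ embeds in the dual space of $\Ker B$. By \eqref{outsideV}, its elements vanish on $X \cap \Ker B$, a space with dimension at least $\dim X-\dim V$. Hence
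$$\dim \Phi_y \leq (\dim Z-\sigma)-(\dim X-\dim V) \leq g.$$
If $\Phi_y=\{0\}$, any $x \in Z$ such that $Bx=y$ gives a suitable pivot. Otherwise, take $\varphi \in \Phi_y \setminus \{0\}$. As $\varphi$ does not vanish on $\Ker B$, we can choose $x \in Z$ such that $Bx=y$ and $\varphi(x) \neq 0$. Then $(x,y)$ is a pivot and $\dim \Phi_y^x<\dim \Phi_y \leq g$.

\vskip 3mm
\noindent \textbf{Case 2: $\im B \subset V$.} \\
Here $\sigma \leq \dim V$, and \eqref{coverinequality} gives $\dim(Z/X) \leq g$. As $\calS x_0$ spans $U$, we can choose $y_0 \in \calS x_0 \setminus V$. If $\Phi_{y_0}=\{0\}$, the pivot $(x_0,y_0)$ is suitable. Otherwise, choose $\varphi \in \Phi_{y_0}$ and $x \in Z$ such that $\varphi(x)=1$. By \eqref{outsideV} we have $x \notin X$. The vector
$$y:=(B+y_0\varphi)x=Bx+y_0$$
belongs to $\calS x$ and to $U \setminus V$. By \eqref{outsideV} again, the forms in $\Phi_y^x$ vanish on $X \oplus \K x$, whence $\dim \Phi_y^x<\dim(Z/X) \leq g$.

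\vskip 2mm
Theorem \ref{rangetheorem} is proved.

\section{Proof of Theorem \ref{rectangulartheorem}}\label{rectangularsection}

In the next two lemmas, $\calS$ is an affine subspace of $\Mat_{n,p}(\K)$ with constant rank. We do not assume that $n \geq p$, so that they can be applied to the transposed space too.

\begin{lemma}\label{adaptedlemma}
Let $A \in \calS$, let $U$ be a linear subspace of $\K^n$ with dimension $u \geq 1$, and set $Z:=A^{-1}(U)$. Let $Y \subset U \setminus \{0\}$ be such that $Y$ spans $U$ and $Y \cap \im A$ spans $U \cap \im A$.
\begin{enumerate}[(a)]
\item If $U \subset \im A$, then some $y \in Y$ satisfies $S_y \cap (\Ker A)^\bot \subset Z^\bot$, and hence $\dim S_y \leq p-u$.
\item If $U \not\subset \im A$, then some $y \in Y$ satisfies $S_y \subset Z^\bot$, and hence $\dim S_y \leq n-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rankrestriction}, the space $\calF:=\calF(A,U)$ has constant rank. It contains $B:=A_{|Z}$, whose range is $U \cap \im A$ and whose kernel is $\Ker A$.

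(a) Extract a basis of $U=\im B$ from $Y$. By Lemma \ref{cyclelemma}, it contains a vector $y$ such that no non-zero form in $\Phi_y$ vanishes on $\Ker A$. This is the stated inclusion, and it yields $\dim S_y \leq \dim \Ker A+\codim Z=p-u$.

(b) By \eqref{codimZ}, it suffices to find $y \in Y$ such that $\Phi_y=\{0\}$. Take $V \subset \im B$ and $X=B^{-1}(V)$ as given by Lemma \ref{pathlemma} for $\calF$. If $X=Z$, then by \eqref{outsideV} any $y \in Y \setminus V$ is suitable, and such a vector exists because $V \neq U$.

Assume that $X \neq Z$. Every element of $\calF$ induces an operator from $Z/X$ to $U/V$ whose rank is at least $\rk B-\dim V=\dim(Z/X)$, and which is therefore injective. The one induced by $B$ has range $\im B/V$, and we can find $y_1,\dots,y_\rho$ in $Y$ whose classes form a basis of this range. By \eqref{outsideV}, each $\Phi_{y_i}$ is a space of linear forms on $Z/X$. If all these spaces were non-zero, Lemma \ref{cyclelemma} would yield an element of $\calF$ that induces a non-injective operator. Hence one of them is zero.
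\end{proof}

\begin{Rem}\label{Yremark}
If $\calS x \neq \{0\}$, then $U:=\Vect(\calS x)$ and $Y:=\calS x \setminus \{0\}$ satisfy the assumptions of Lemma \ref{adaptedlemma} for every $A \in \calS$. Indeed, if $0 \in \calS x$ then $\calS x=U$. Otherwise $Y$ is an affine hyperplane of $U$ that avoids $0$ and contains $Ax$. Then $Y \cap \im A$ is an affine hyperplane of $U \cap \im A$ that avoids $0$, and so it spans $U \cap \im A$.
\end{Rem}

\begin{lemma}\label{dichotomylemma}
Assume that every pivot of $\calS$ has cost at least $N:=\max(n,p)$. Then $0 \in \calS x$, that is $\calS x=Sx$, for all $x \in \K^p$. Moreover, let $x$ be such that $U:=Sx$ is non-zero, let $A \in \calS$, and set $Z:=A^{-1}(U)$.
\begin{enumerate}[(a)]
\item If $U \subset \im A$, then $Ax \neq 0$, and $Z^\bot \subset S_y$ for all $y \in U \setminus \{0\}$.
\item If $U \not\subset \im A$, then $n=N$, $U+\im A=\K^n$, and $S_y=Z^\bot$ for some $y \in U \setminus \{0\}$.
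\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove if $\calS x=\{0\}$. Otherwise, set $U:=\Vect(\calS x)$ and $u:=\dim U$, and take $y \in \calS x \setminus \{0\}$ as given by Lemma \ref{adaptedlemma} and Remark \ref{Yremark}. Then
$$N \leq c(x,y) \leq \dim Sx+\dim S_y \leq u+(N-u),$$
and so equality holds throughout. Thus $Sx=U$, whence $0 \in \calS x$; moreover $S_y^x=S_y$ and $\dim S_y=N-u$. If $U \not\subset \im A$, then $S_y \subset Z^\bot$, and point (b) follows from \eqref{codimZ}.

Assume that $U \subset \im A$. The restriction map from $S_y$ to the dual space of $\Ker A$ has its kernel included in $Z^\bot$, and $\dim Z^\bot+\dim \Ker A=p-u \leq \dim S_y$. Hence this map is onto, and its kernel equals $Z^\bot$. As all the forms in $S_y$ vanish at $x$, the surjectivity shows that $x \notin \Ker A$.

Finally, $U':=\{y' \in U : \; y'Z^\bot \subset S\}$ is a linear subspace of $U$. If it were a proper one, we could apply Lemma \ref{adaptedlemma} to $Y:=U \setminus U' \subset \calS x$, and the above argument would give $y \in Y$ such that $Z^\bot \subset S_y$. This is absurd, and so $U'=U$.
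\end{proof}

Now, let $\calS$ be as in Theorem \ref{rectangulartheorem}, and assume that all the pivots of $\calS$ and of $\calS^T$ have cost at least $n$. The matrices of $\calS^T$ have $p<n$ rows, so case (b) of Lemma \ref{dichotomylemma} never occurs for $\calS^T$. Hence $\calS^T z \subset \im A^T$ for all $z \in \K^n$ and all $A \in \calS$. In other words, all the matrices of $\calS$ have the same row space, and hence the same kernel. As $r \geq 1$, we can take $x$ outside this kernel. Then $0 \notin \calS x$, which contradicts Lemma \ref{dichotomylemma} for $\calS$. This proves Theorem \ref{rectangulartheorem}.

\section{Proof of Theorem \ref{squaretheorem}}\label{squaresection}

Let $\calS$ satisfy the assumptions of Theorem \ref{squaretheorem}. They are preserved by transposition, and Lemma \ref{dichotomylemma} applies to both $\calS$ and $\calS^T$. Thus, for every column $x$ and every row $\psi$, we have $\calS x=Sx$ and $\psi\calS=\psi S$. In particular, each column and each row is annihilated by some matrix of $\calS$, and so $m \geq 1$. Moreover, whenever $Sx \neq \{0\}$ and $A \in \calS$,
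\begin{equation}\label{dichotomy}
\text{$Sx \subset \im A$ or $Sx+\im A=\K^n$, and the latter holds if $Ax=0$.}
\end{equation}
The two options exclude each other because $A$ is singular.

Since $r \geq 1$, there exists $x$ such that $Sx \neq \{0\}$. By applying \eqref{dichotomy} to a matrix that annihilates $x$, we see that the ranges of the matrices of $\calS$ span $\K^n$. Hence $\psi S \neq \{0\}$ for every non-zero row $\psi$. By transposition, $Sx \neq \{0\}$ for every non-zero column $x$.

\begin{claim}
The field $\K$ is finite.
\end{claim}

\begin{proof}
Take $x \neq 0$ and $A \in \calS$ such that $Ax=0$. By \eqref{dichotomy}, some $M \in S$ satisfies $Mx \notin \im A$. Choose bases in which $A$ is represented by $I_r \oplus 0$, and in which $x$ and $Mx$ are the $(r+1)$-th vectors. The leading minor of size $r+1$ of $A+tM$ is a polynomial in $t$ whose term of degree $1$ equals $t$, and it vanishes everywhere on $\K$.
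\end{proof}

We set $q:=\#\K$. From now on, probabilities refer to a uniformly chosen matrix $A \in \calS$. For fixed $x$ and $\psi$, the vectors $Ax$ and $\psi A$ are uniformly distributed in $Sx$ and $\psi S$, respectively.

\begin{claim}\label{chainclaim}
The spaces $Sx$ are totally ordered by inclusion.
\end{claim}

\begin{proof}
Let $x$ and $x'$ be non-zero, with $\dim Sx' \leq u:=\dim Sx$, and assume that some $y' \in Sx'$ lies outside $Sx$. Choose a non-zero row $\psi \in (Sx)^\bot$, and then $A \in \calS$ such that $\psi A=0$. We have $Sx+\im A \neq \K^n$, and hence $Sx \subset \im A$ by \eqref{dichotomy}. Therefore
$$U:=Sx \oplus \K y' \quad \text{and} \quad Y:=(Sx \setminus \{0\}) \cup \{y'\}$$
satisfy the assumptions of Lemma \ref{adaptedlemma}, whether or not $y'$ belongs to $\im A$. We get $y \in Y$ such that $\dim S_y \leq n-u-1$. Then $(x,y)$ or $(x',y)$ is a pivot with cost at most $n-1$, which is a contradiction.
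\end{proof}

Denote the distinct spaces $Sx$ by
$$\{0\}=U_0 \subsetneq U_1 \subsetneq \cdots \subsetneq U_k.$$
We have $U_k=\K^n$ because the ranges of the matrices of $\calS$ span $\K^n$. Set $X_i:=\{x \in \K^n : \; Sx \subset U_i\}$. These are linear subspaces, we have
$$\{0\}=X_0 \subsetneq X_1 \subsetneq \cdots \subsetneq X_k=\K^n,$$
and every matrix of $\calS$ maps $X_i$ into $U_i$. For $i \in \lcro 1,k\rcro$,
\begin{equation}\label{flags}
Sx=U_i \;\; \text{if $x \in X_i \setminus X_{i-1}$}, \qquad \psi S=X_{i-1}^\bot \;\; \text{if $\psi \in U_{i-1}^\bot \setminus U_i^\bot$.}
\end{equation}
The second identity holds because, for such a row $\psi$, the condition $\psi Sx=\{0\}$ amounts to $Sx \subset U_{i-1}$. It follows that transposing $\calS$ replaces the pair $(U_i,X_i)$ with $(X_{k-i}^\bot,U_{k-i}^\bot)$. We set
$$n_i:=\dim U_i \quad \text{and} \quad p_i:=\dim X_i.$$

\begin{claim}\label{kernelclaim}
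Let $i \in \lcro 0,k\rcro$. Every $A \in \calS$ satisfies $\Ker A \subset X_i$ or $\Ker A \cap X_i=\{0\}$. Moreover $p_i \leq n_i$, and if $i \geq 1$ then $p_i-p_{i-1} \geq m$ and $n_i-n_{i-1} \geq m$.
\end{claim}

\begin{proof}
The first two statements are obvious for $i=k$. For $i<k$, take $\psi \in U_i^\bot \setminus U_{i+1}^\bot$, so that $\psi S=X_i^\bot$. The transposed form of \eqref{dichotomy} is then the first statement, and it adds that $\Ker A \cap X_i=\{0\}$ if $\psi A=0$. A matrix with this property maps $X_i$ injectively into $U_i$, whence $p_i \leq n_i$.

For $i \geq 1$, take $x \in X_i \setminus X_{i-1}$ and $A \in \calS$ such that $Ax=0$. By the first statement, $\Ker A \subset X_i$ and $\Ker A \cap X_{i-1}=\{0\}$. Hence $p_i-p_{i-1} \geq m$. The last inequality follows by transposition.
\end{proof}

Next, we count the pairs $(A,x)$ such that $Ax=0$, a device that is also used in \cite{dSPreflexive}. Each matrix of $\calS$ annihilates exactly $q^m-1$ non-zero vectors, and a given vector of $X_i \setminus X_{i-1}$ is annihilated with probability $q^{-n_i}$. Hence
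\begin{equation}\label{count}
q^m-1=\sum_{i=1}^k (q^{p_i}-q^{p_{i-1}})\,q^{-n_i}.
\end{equation}
Since $p_i \leq n_i$, each term of the sum is less than $1$, and we deduce that
\begin{equation}\label{manyblocks}
k \geq q^m.
\end{equation}

\begin{claim}\label{defectclaim}
If $p_i<n_i$, then $i=k-1$ and $n_i=n-m$.
\end{claim}

\begin{proof}
Note that $0<i<k$. Set $U:=U_i$, $X:=X_i$, $u:=n_i$ and $e:=n_i-p_i \geq 1$. For $A \in \calS$, set $Z_A:=A^{-1}(U)$, which includes $X$. In accordance with \eqref{dichotomy}, say that $A$ is of the \emph{first kind} if $U \subset \im A$, and of the \emph{second kind} if $U+\im A=\K^n$. In the latter case $\dim Z_A=u$. Both kinds occur: a matrix that annihilates a non-zero row of $U^\bot$ is of the first kind, and one that annihilates a vector of $X_i \setminus X_{i-1}$ is of the second kind.

Let $A'$ be of the first kind and $A$ be of the second kind. By Lemma \ref{dichotomylemma}, some $y \in U \setminus \{0\}$ satisfies $Z_{A'}^\bot \subset S_y=Z_A^\bot$, and hence $Z_A \subset Z_{A'}$. Let $Z$ be the intersection of the spaces $Z_{A'}$ over all the matrices $A'$ of the first kind. Then $Z$ includes $Z_A$ for every $A$ of the second kind. It follows that every matrix of $\calS$, of either kind, maps at least $q^u$ vectors of $Z$ into $U$.

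On the other hand, for $z \in Z \setminus X$ we have $Sz=U_j$ for some $j>i$. By Claim \ref{kernelclaim}, the probability that $Az \in U$ is therefore at most $q^{-m}$. Taking expectations, we find
$$q^u \leq q^{u-e}+(q^{\dim Z}-q^{u-e})\,q^{-m}<q^{u-1}+q^{\dim Z-m}.$$
Since $q^u-q^{u-1} \geq q^{u-1}$, this yields $\dim Z \geq u+m$.

We now bound the probability $\pi$ that $A$ is of the first kind, from above and from below. Take $\psi \in U^\bot \setminus U_{i+1}^\bot$. The row $\psi A$ is uniformly distributed in $X^\bot$, and it vanishes on $Z$ whenever $A$ is of the first kind. Hence
\begin{equation}\label{upperpi}
\pi \leq q^{\dim X-\dim Z} \leq q^{-e-m}.
\end{equation}
Besides, a matrix of the first kind annihilates exactly $q^m-1$ non-zero rows of $U^\bot$, whereas a matrix of the second kind annihilates none. Keeping only the rows that lie outside $U_{i+1}^\bot$, we obtain
\begin{align*}
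(q^m-1)\,\pi & =\sum_{\psi \in U^\bot \setminus \{0\}} \Pr(\psi A=0) \\
& \geq (q^{n-u}-q^{n-n_{i+1}})\,q^{-(n-u+e)} \\
& =q^{-e}\,(1-q^{u-n_{i+1}}) \\
& \geq q^{-e}\,(1-q^{-m})=(q^m-1)\,q^{-e-m}.
\end{align*}
By \eqref{upperpi}, both inequalities are equalities. Every row is annihilated with positive probability, so the first equality forces $U_{i+1}^\bot=\{0\}$, that is $i=k-1$. The second one then gives $n-u=m$.
\end{proof}

\begin{claim}\label{squareclaim}
One has $p_i=n_i$ for all $i \in \lcro 0,k\rcro$.
\end{claim}

\begin{proof}
Assume that $p_i<n_i$ for some $i$. Claim \ref{defectclaim} applies to $\calS$ with the index $i$, and to $\calS^T$ with the index $k-i$. This gives $i=k-1$ and $n_i=n-m$, and also $i=1$ and $p_i=m$. Thus $k=2$, and \eqref{manyblocks} leaves only the possibility $q=2$ and $m=1$. So $U:=U_1$ is a hyperplane, $X:=X_1$ is a line, and $n \geq 3$ because $p_1<n_1$. Write $U^\bot=\K\psi$ and $X=\K x$.

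Let $\varphi \in X^\bot \setminus \{0\}$. By \eqref{flags}, some $A \in \calS$ satisfies $\psi A=\varphi$. Then $\im A \neq U$, and hence $U \not\subset \im A$ since both spaces are hyperplanes. As $A^{-1}(U)=\Ker \varphi$, Lemma \ref{dichotomylemma} yields $y_\varphi \in U \setminus \{0\}$ such that $S_{y_\varphi}=\K\varphi$. Because $q=2$, the map $\varphi \mapsto y_\varphi$ is injective, and so it is a bijection from $X^\bot \setminus \{0\}$ onto $U \setminus \{0\}$.

Now let $A \in \calS$ be arbitrary, and apply Lemma \ref{pathlemma} to $A$ and to the span of the matrices $y_\varphi\varphi$. We get a subspace $V \subset \im A$ such that, with $W:=A^{-1}(V)$,
$$\forall \varphi \in X^\bot \setminus \{0\}, \quad y_\varphi \in V \;\; \text{or} \;\; \varphi \in W^\bot.$$
The integers $\alpha:=\dim V$ and $\beta:=\codim W$ satisfy $\alpha+\beta=n-1$, and
$$2^{n-1}-1 \leq (2^\alpha-1)+(2^\beta-1).$$
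This is impossible if $\alpha$ and $\beta$ are both positive, for then $2^\alpha+2^\beta \leq 2^{\alpha+\beta}$. If $\beta=0$, then $U \subset V \subset \im A$, whence $\psi A=0$. If $\alpha=0$, then $W=\Ker A$ and $X^\bot \subset W^\bot$, whence $Ax=0$.

So every $A \in \calS$ satisfies $\psi A=0$ or $Ax=0$. Yet, by \eqref{flags}, each of these two events has probability $2^{-(n-1)} \leq \frac{1}{4}$. This is absurd.
\end{proof}

We can now finish. Set $b_i:=n_i-n_{i-1}=p_i-p_{i-1}$, so that $b_i \geq m$. By \eqref{count} and \eqref{manyblocks},
$$q^m-1=\sum_{i=1}^k (1-q^{-b_i}) \geq k\,(1-q^{-m}) \geq q^m-1.$$
Hence $k=q^m$ and all the $b_i$ equal $m$. In bases that are adapted to the flags $(X_i)$ and $(U_i)$, the matrices of $\calS$ are block upper-triangular with $k$ diagonal blocks of size $m$.

Let $A \in \calS$, and let $i$ be the least index such that $\Ker A \subset X_i$. By Claim \ref{kernelclaim} we have $X_i=X_{i-1} \oplus \Ker A$. Hence $AX_i \subset U_{i-1}$, that is $D_i(A)=0$. Since $A$ is injective on $X_{i-1}$, the blocks $D_j(A)$ with $j<i$ are invertible. Since $A$ annihilates a vector of $X_i \setminus X_{i-1}$, we have $U_i+\im A=\K^n$ by \eqref{dichotomy}, and so the blocks $D_j(A)$ with $j>i$ are invertible as well. This proves point (i).

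Finally, fix $i$ and $x \in X_i \setminus X_{i-1}$. Some $A \in \calS$ annihilates $x$, and then $D_i(A)=0$ by point (i). So $D_i(\calS)$ is a linear space, and its non-zero elements are invertible. Evaluation at the class of $x$ is therefore an injective linear map from $D_i(\calS)$ to $U_i/U_{i-1}$, and it is onto by \eqref{flags}. This proves point (ii), and Theorem \ref{squaretheorem} is established.

\section{Proofs of Theorems \ref{maintheorem} and \ref{kerneltheorem}}\label{conclusionsection}

We first bound the dimension of the spaces that appear in Theorem \ref{squaretheorem}.

\begin{lemma}\label{blocklemma}
Let $\calS$ satisfy the conclusion of Theorem \ref{squaretheorem}. If $m=1$ then $\dim \calS \leq rn-\binom{r+1}{2}+1$, and if $m \geq 2$ then $\dim \calS \leq rn-\binom{r+1}{2}$.
\end{lemma}

\begin{proof}
Set $q:=\#\K$, and let $\calD$ be the affine space of the lists $(D_1(A),\dots,D_k(A))$ with $A \in \calS$. We have
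$$\dim \calS \leq m^2\binom{k}{2}+\dim \calD=\binom{n}{2}-k\binom{m}{2}+\dim \calD,$$
whereas $rn-\binom{r+1}{2}=\binom{n}{2}-\binom{m}{2}$. So we must show that $\dim \calD \leq 1$ if $m=1$, and that $\dim \calD \leq (k-1)\binom{m}{2}$ if $m \geq 2$.

Let $\calH_i$ be the set of the elements of $\calD$ whose $i$-th block is zero. By points (i) and (ii), the $\calH_i$ are affine subspaces with codimension $m$ that partition $\calD$. For $j \neq 1$, the $j$-th blocks of the elements of $\calH_1$ form an affine subspace of $D_j(\calS)$ that avoids $0$, and whose dimension is therefore at most $m-1$. Hence
$$\dim \calD \leq m+(k-1)(m-1).$$
This settles the case $m=1$. It also settles the case $m \geq 3$, because then $k-1 \geq 2^m-1 \geq m$ and $\binom{m}{2} \geq m$.

Assume that $m=2$, so that $k=q^2$. Let $D$ be the translation vector space of $\calD$, and let $L_i$ be the $2$-dimensional space of the linear forms on $D$ that vanish on the translation vector space of $\calH_i$. The $L_i$ span the dual space of $D$, since an element of $D$ is determined by its blocks. For $i \neq j$ we have $L_i \cap L_j \neq \{0\}$, as otherwise $\calH_i$ and $\calH_j$ would meet.

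A family of $2$-dimensional subspaces with pairwise non-zero intersections either lies in a $3$-dimensional space or has a common non-zero element. In the first case $\dim \calD \leq 3$. In the second case, let $\ell$ be such an element. Each $\calH_i$ is then a hyperplane of one of the $q$ affine hyperplanes of $\calD$ that are directed by $\Ker \ell$. Disjoint hyperplanes of an affine space are parallel, so there are at most $q$ distinct spaces $L_i$. As they all contain $\ell$, we get $\dim \calD \leq q+1$. In both cases $\dim \calD \leq q+1 \leq q^2-1=k-1$, as required.
\end{proof}

Let us prove Theorem \ref{maintheorem}. The lower bounds were given in the introduction. Call the quadruple $(n,p;s,r)$ \emph{exceptional} if $s=r$ and $n=p=r+1 \geq \#\K$. Set $\varepsilon:=1$ in that case and $\varepsilon:=0$ otherwise. We show by induction on $r$ that
$$\dim \calS \leq rn-\binom{s+1}{2}+\varepsilon$$
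for every affine subspace $\calS$ of $\Mat_{n,p}(\K)$ in which all the ranks belong to $\lcro s,r\rcro$. This is obvious if $\calS=\{0\}$, and in particular if $r=0$. We assume from now on that $\calS \neq \{0\}$.

Suppose first that $\calS$ or $\calS^T$ has a pivot with cost at most $n-1+r-s$. Set $s':=\max(s-1,0)$, and note that $\binom{s'+1}{2}=\binom{s}{2}$. By Lemma \ref{pivotlemma}, followed by a transposition if necessary, we obtain an affine subspace of $\Mat_{n-1,p-1}(\K)$ in which all the ranks belong to $\lcro s',r-1\rcro$. If $(n-1,p-1;s',r-1)$ is exceptional, then $r \geq \#\K \geq 2$ and $s'=r-1 \geq 1$, so $s=r$ and $(n,p;s,r)$ is exceptional too. The induction hypothesis therefore gives
$$\dim \calS \leq (r-1)(n-1)-\binom{s}{2}+\varepsilon+(n-1+r-s)=rn-\binom{s+1}{2}+\varepsilon.$$

Suppose now that there is no such pivot. By Theorems \ref{rangetheorem} and \ref{rectangulartheorem} we have $s=r$ and $n=p$, and Theorem \ref{squaretheorem} applies. If $m=1$, then $n=r+1=\#\K$ and hence $\varepsilon=1$. So Lemma \ref{blocklemma} gives the required inequality whatever the value of $m$. This completes the proof of Theorem \ref{maintheorem}.

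\vskip 3mm
It remains to prove Theorem \ref{kerneltheorem}. Let $\calS$ be a space as in its statement. By Lemma \ref{pivotlemma} and Theorem \ref{maintheorem}, every pivot of $\calS^T$ has cost at least
$$rn-\binom{r+1}{2}-d_\K(n-1,p-1;r-1,r-1)=n-1>p.$$
If two matrices of $\calS$ had distinct kernels, they would have distinct row spaces, and there would exist $z \in \K^n$ and $A \in \calS$ such that $U:=\Vect(\calS^T z)$ is not included in $\im A^T$. The matrices of $\calS^T$ have $p$ rows, so Lemma \ref{adaptedlemma}(b) and Remark \ref{Yremark} would yield a pivot of $\calS^T$ with cost at most $\dim U+(p-\dim U)=p$. This contradiction proves Theorem \ref{kerneltheorem}.

\begin{thebibliography}{99}

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{IKS}
G. Ivanyos, M. Karpinski and N. Saxena, Deterministic polynomial time algorithms for matrix completion problems.
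\emph{SIAM J. Comput.} \textbf{39} (2010), 3736--3751.

\bibitem{Lovasz}
L. Lov\'asz, Singular spaces of matrices and their application in combinatorics.
\emph{Bol. Soc. Brasil. Mat.} \textbf{20} (1989), 87--99.

\bibitem{Meshulam}
R. Meshulam, On the maximal rank in a subspace of matrices.
\emph{Quart. J. Math. Oxford (2)} \textbf{36} (1985), 225--229.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman.
\emph{Linear Algebra Appl.} \textbf{434} (2011), 1580--1587.

\bibitem{Rubei1}
E. Rubei, Affine subspaces of matrices with constant rank.
\emph{Linear Algebra Appl.} \textbf{644} (2022), 259--269.

\bibitem{Rubei2}
E. Rubei, Affine subspaces of matrices with rank in a range.
arXiv:2405.04694.

\bibitem{dSPaffpres}
C. de Seguins Pazzis, The affine preservers of non-singular matrices.
\emph{Arch. Math.} \textbf{95} (2010), 333--342.

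\bibitem{dSPgivenrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace.
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.

\bibitem{dSPrankbelow}
C. de Seguins Pazzis, Large affine spaces of matrices with rank bounded below.
arXiv:1102.4027.

\bibitem{dSPreflexive}
C. de Seguins Pazzis, On the minimal rank in non-reflexive operator spaces over finite fields.
arXiv:1406.3367.

\bibitem{dSPlines}
C. de Seguins Pazzis, Lines of full rank matrices in large subspaces.
arXiv:1507.04770.

\bibitem{dSPconstant}
C. de Seguins Pazzis, On affine spaces of rectangular matrices with constant rank.
arXiv:2405.02689.

\end{thebibliography}

\end{document}
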